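\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools,stmaryrd,enumitem,hyperref}

\newcommand{\sits}{\mathbb{S}}
\newcommand{\init}{\square}
\newcommand{\uex}{\overline{E}}
\newcommand{\upr}{\overline{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sm}{\mathcal{S}}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}
\newcommand{\ML}{Martin-L\"of}
\DeclareMathOperator{\Var}{Var}
\setlist[enumerate]{label=\upshape(\roman*),leftmargin=*,noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[Randomness and one-sided bets]{Randomness and one-sided bets: from effective dimension to the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every binary sequence of effective Hausdorff dimension less than one, some lower semicomputable martingale that always favours the same outcome becomes unbounded, which answers a question of Barmpalias and Liu.
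We then determine, up to a constant factor, how compressible a sequence can be when all single-sided lower semicomputable supermartingales stay bounded on it: its first \(n\) outcomes can be compressed by at most \((1+o(1))\sqrt{2n\ln\ln n}\) bits, and a fixed fraction of this amount is attained infinitely often by a sequence that even withstands all kastergales.
The proofs treat a restriction on the side of a bet as an interval forecast.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Several papers from the past few years \cite{BFL,BL1,BL2} have studied how much a gambler gives up by announcing which of two outcomes her bets are going to favour.
Her capital is a supermartingale for the fair coin.
It is called \emph{single-sided} if she always favours the same outcome.
It is called a \emph{kastergale} if it is lower semicomputable and the favoured outcome is a partial recursive function of the past.
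For computable martingales such restrictions cost nothing, because each of them is a product of two computable single-sided ones \cite{BFL}.

For lower semicomputable capital, which is what characterises {\ML} randomness, things are different.
Barmpalias, Fang and Lewis-Pye \cite{BFL} showed that effective mixtures of computable single-sided martingales succeed on all sequences of effective Hausdorff dimension below \(1/2\), and that they all fail on some sequence of dimension \(1/2\).
Their construction does not cover general lower semicomputable single-sided (super)martingales.
Barmpalias and Liu \cite{BL1} later answered questions of Kastermans and Hitchcock \cite[Sec.~7.9]{DH} by finding a sequence that is not {\ML} random, but on which every kastergale is bounded.\footnote{The related separation for computable non-monotonic betting was obtained recently by Liu and Meng \cite{LM}. We make no use of it.}
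They asked whether a sequence that withstands all single-sided lower semicomputable supermartingales, or all kastergales, can have dimension less than one.
The question is taken up again in Ref.~\cite[Secs.~1 and~2.1]{BL2}, where \(1/2\) is given as the only known lower bound on its dimension.
For gamblers who may only bet at even times or only at odd times, the corresponding answer is yes \cite{BL2}.

Here we show that for sided bets the answer is no, and we locate the actual threshold, which lies on a much finer scale than dimension can detect.
Let \(K\) denote prefix complexity and let \(\omega_{1:n}\) be the first \(n\) outcomes of a sequence~\(\omega\).
Theorem~\ref{thm:dimension} says that single-sided lower semicomputable \emph{martingales} already succeed on all sequences of dimension less than one.
Theorem~\ref{thm:lil} says that
\[
\limsup_{n\to\infty}\frac{n-K(\omega_{1:n})}{\sqrt{2n\ln\ln n}}
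\]
is at most \(1\) whenever all single-sided lower semicomputable supermartingales are bounded on~\(\omega\), and that it is positive for some~\(\omega\) on which all kastergales are bounded.
The second statement strengthens the separation in Ref.~\cite{BL1}, which makes \(n-K(\omega_{1:n})\) unbounded but states no rate, to the best possible order of growth.

Our approach comes from the work of De Cooman, Persiau and De Bock \cite{CPB} on randomness for interval forecasts, a notion developed in Ref.~\cite{CB}.
They translate between supermartingales and randomness tests by means of non-additive upper probabilities, which can be calculated backwards through the event tree.
They do not discuss sided bets.
But a gambler who may only bet on~\(0\), at fair odds, is in effect facing the forecast \([1/2,1]\) for the outcome~\(1\).
To make her win, it is then enough to find events of small upper probability.
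To make her lose, we can exploit the maximum that appears in the backward recursion.

Which other ideas do we borrow?
The reduction of the separation problem to a finite game, and the insight that the gambler can be made to pay for the variance of her capital, are due to Barmpalias and Liu \cite{BL1}.
Working with blocks of two outcomes goes back to Muchnik \cite{Muchnik}; see also Ref.~\cite{BL2}.
Our upper bound uses the classical method of mixtures \cite{Robbins}.
The strategy for the game is new: it postpones work at random and never looks at the opponent's moves, and this is what allows us to reach the right order of growth.

Sections~\ref{sec:forecasts} and~\ref{sec:computability} collect what we need from imprecise probability and from computability theory, and Section~\ref{sec:sided} relates sided bets to interval forecasts.
We answer the dimension question in Section~\ref{sec:dimension}.
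Section~\ref{sec:game} contains the main technical work, which is a finite argument involving no computability.
We prove both halves of the law of the iterated logarithm in Section~\ref{sec:lil}.
Two routine verifications can be found in the Appendix.

\section{Forecasting systems, supermartingales and upper probabilities}\label{sec:forecasts}

\subsection{Situations, paths and forecasts}
We mostly follow the terminology of Ref.~\cite{CPB}.
A \emph{situation} is a finite binary string, and a \emph{path} is an infinite binary sequence.
We write \(\sits\) for the set of situations, \(\init\) for the empty one, \(|s|\) for the length of~\(s\), and \(\sits_{\leq D}\) for the set of situations of length at most~\(D\).
If \(s\) is an initial segment of~\(t\), possibly \(t\) itself, we write \(s\sqsubseteq t\) and say that \(t\) \emph{follows}~\(s\).
For \(A\subseteq\sits\), the event \(\cyl{A}\) consists of the paths with an initial segment in~\(A\).
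The natural numbers \(\mathbb{N}\) start at~\(1\).

An \emph{interval forecast} is a non-empty closed interval \(I\subseteq[0,1]\) of probabilities for the outcome~\(1\).
Its \emph{upper expectation} is
\[
\uex_I(f)\coloneqq\max_{p\in I}\bigl[pf(1)+(1-p)f(0)\bigr]
\quad\text{for }f\colon\{0,1\}\to\mathbb{R}.
\]
A \emph{forecasting system}~\(\varphi\) assigns an interval forecast to every situation.

\subsection{Supermartingales}
A \emph{supermartingale for}~\(\varphi\) is a map \(M\colon\sits\to[0,\infty)\) such that
\begin{equation}\label{eq:supermartingale}
\uex_{\varphi(s)}(M(s\,\cdot))\leq M(s)
\end{equation}
for all \(s\), where \(M(s\,\cdot)\) is the map \(x\mapsto M(sx)\).
So all our supermartingales are non-negative.
For the constant forecast \(\{1/2\}\) we speak of \emph{fair supermartingales}, and of \emph{martingales} if \eqref{eq:supermartingale} always holds with equality.

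Every forecast in this paper contains \(1/2\).
Hence all our supermartingales are fair, and satisfy \(M(sx)\leq2M(s)\).
In particular, a countable sum of supermartingales for~\(\varphi\) that is finite at~\(\init\) is finite everywhere, and is then again a supermartingale for~\(\varphi\).

\subsection{Upper probabilities}
A forecasting system determines a conditional upper probability \(\upr^\varphi(G\vert s)\) for every event~\(G\).
We only need the case \(G=\cyl{A}\) with \(A\subseteq\{0,1\}^n\).
The process \(W\coloneqq\upr^\varphi(\cyl{A}\vert\cdot)\) is then given by a backward recursion \cite[Sec.~2.4]{CPB}, which the reader may take as its definition: for \(|s|\geq n\), \(W(s)\) is \(1\) if \(s\) follows an element of~\(A\) and \(0\) otherwise, and
\begin{equation}\label{eq:recursion}
W(s)=\uex_{\varphi(s)}(W(s\,\cdot))\quad\text{for }|s|<n.
\end{equation}

We'll also use the Hoeffding and Chernoff bounds \cite[Ch.~4]{MU}.
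If \(Y\) is binomial with parameters \(n\) and~\(p\), then for \(m\geq0\) and \(0<x<1\),
\begin{equation}\label{eq:tails}
\Pr(Y\leq np-m)\leq e^{-2m^2/n}
\quad\text{and}\quad
\Pr(Y\leq(1-x)np)\leq e^{-x^2np/2}.
\end{equation}

\section{Notions of computability and complexity}\label{sec:computability}
A real map on~\(\sits\) is \emph{lower semicomputable}, or left-c.e., if it is the pointwise limit of a non-decreasing, uniformly recursive sequence of rational maps.

We need three standard facts about the prefix complexity~\(K\) \cite[Ch.~3]{DH}.
The map \(2^{-K}\) is lower semicomputable; \(\sum_{s}2^{-K(s)}\leq1\); and for any partial recursive decoder with prefix-free domain, \(K(s)\) exceeds the length of a shortest code for~\(s\) by at most a constant.
The \emph{deficiency} of a situation~\(s\) is
\[
d(s)\coloneqq|s|-K(s),
\]
and its \emph{imbalance} \(\zeta(s)\) is its number of zeros minus its number of ones.
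The \emph{effective Hausdorff dimension} of a path~\(\omega\) equals \(\liminf_{n}K(\omega_{1:n})/n\) \cite{Mayordomo}.

A path is \emph{{\ML} random for}~\(\varphi\) if every lower semicomputable supermartingale for~\(\varphi\) is bounded on it \cite{CB,CPB}.\footnote{These references require initial value~\(1\). That makes no difference, as we can scale a supermartingale down and then raise its initial value.}

\section{Randomness via sided supermartingales}\label{sec:sided}
The following notions are those of Ref.~\cite{BL1}.

\begin{definition}[Sidedness]
Let \(\pi\) be a partial map from \(\sits\) to \(\{0,1\}\).
A fair supermartingale~\(M\) is \emph{\(\pi\)-sided} if \(M(s0)\geq M(s1)\) when \(\pi(s)=0\), \(M(s1)\geq M(s0)\) when \(\pi(s)=1\), and \(M(s0)=M(s1)\) when \(\pi(s)\) is undefined.
If \(\pi\) is total with constant value~\(x\), we call \(M\) \emph{\(x\)-sided}, and also \emph{single-sided}.
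A \emph{kastergale} is a lower semicomputable fair supermartingale that is \(\pi\)-sided for some partial recursive~\(\pi\).
\end{definition}

\begin{definition}[Sided randomness]
A path is \emph{single-sided random} if all lower semicomputable single-sided fair supermartingales are bounded on it.
It is \emph{kastergale random} if all kastergales are bounded on it.
\end{definition}
\noindent Every kastergale random path is therefore single-sided random.

With a partial map~\(\pi\) we associate the forecasting system
\[
\varphi_\pi(s)\coloneqq
\begin{cases}
[1/2,1]&\text{if }\pi(s)=0,\\
[0,1/2]&\text{if }\pi(s)=1,\\
[0,1]&\text{if \(\pi(s)\) is undefined.}
\end{cases}
\]
In particular, \(\varphi_0\) and \(\varphi_1\) are the constant forecasts \([1/2,1]\) and \([0,1/2]\).
For \(\varphi_\pi\), inequality~\eqref{eq:supermartingale} amounts to
\begin{equation}\label{eq:sided}
M(s)\geq\frac{M(s0)+M(s1)}{2},
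\quad\text{and}\quad
M(s)\geq M(sx)\text{ unless }\pi(s)=x.
\end{equation}
These conditions only bound \(M(s)\) from below in terms of its successors, which makes them easier to work with than sidedness itself.
The next two propositions are proved in the Appendix.

\begin{proposition}\label{prop:dictionary}
Every \(\pi\)-sided fair supermartingale is a supermartingale for~\(\varphi_\pi\).
Moreover, a path is single-sided random if and only if it is {\ML} random for both \(\varphi_0\) and~\(\varphi_1\).
\end{proposition}

The conditional upper probability of a level of a randomness test stays at~\(1\) once that level has been entered.
We can give any supermartingale the same behaviour without losing lower semicomputability.

\begin{proposition}\label{prop:stopping}
Consider a lower semicomputable supermartingale~\(M\) for~\(\varphi\) and a rational \(C>0\).
Let \(M^C(s)\coloneqq1\) if \(M(t)>C\) for some \(t\sqsubseteq s\), and \(M^C(s)\coloneqq M(s)/C\) otherwise.
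Then \(M^C\) is a lower semicomputable supermartingale for~\(\varphi\) with values in \([0,1]\).
\end{proposition}

\section{Single-sided randomness implies dimension one}\label{sec:dimension}
In Ref.~\cite[Sec.~6]{CPB}, a randomness test is turned into a lower semicomputable supermartingale by adding up the conditional upper probabilities of its levels.
We apply this recipe to events that are preserved when ones are changed into zeros.
For these, the maximum in~\eqref{eq:recursion} for~\(\varphi_0\) is attained at \(p=1/2\), so the recipe even produces a martingale.
What remains is a count of Hamming neighbours, of a kind that is familiar in effective dimension theory \cite{GMSW}.

\begin{proposition}\label{prop:martingales}
If all lower semicomputable single-sided martingales are bounded on the path~\(\omega\), then \(d(\omega_{1:n})\leq O(n^{1/2}(\ln n)^{3/2})\).
\end{proposition}

\begin{proof}
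For \(n\in\mathbb{N}\), let \(l_n\coloneqq\lceil\log_2(n+1)\rceil\), \(m_n\coloneqq\lceil\sqrt{2nl_n}\,\rceil\) and \(f_n\coloneqq(m_n+4)l_n\).
The sets
\[
A_n\coloneqq\{s\in\{0,1\}^n\colon d(s)>f_n\text{ and }\zeta(s)\geq0\}
\]
are recursively enumerable uniformly in~\(n\), and \(|A_n|\leq2^{n-f_n}\leq2^n(n+1)^{-m_n-4}\).
Let \(A_n^\downarrow\) consist of all situations that arise from an element of~\(A_n\) by changing any number of ones, possibly none, into zeros.
These sets are uniformly recursively enumerable too.

Elements of~\(A_n\) have at most \(n/2\) ones.
So an element of~\(A_n^\downarrow\) either has at most \(n/2-m_n\) ones, or differs from an element of~\(A_n\) in at most \(m_n\) places.
By~\eqref{eq:tails},
\[
2^{-n}|A_n^\downarrow|\leq e^{-2m_n^2/n}+2^{-n}|A_n|(n+1)^{m_n}\leq2n^{-4}.
\]

Let \(W_n(s)\) be the fair-coin probability of \(\cyl{A_n^\downarrow}\) conditional on~\(s\).
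This is a martingale, and it is lower semicomputable uniformly in~\(n\).
It is \(0\)-sided, because \(s1t\in A_n^\downarrow\) implies \(s0t\in A_n^\downarrow\).
(So \(W_n\) solves~\eqref{eq:recursion} for~\(\varphi_0\), and equals \(\upr^{\varphi_0}(\cyl{A_n^\downarrow}\vert\cdot)\).)
Since \(W_n(\init)\leq2n^{-4}\), the sum \(W\coloneqq\sum_nnW_n\) is a lower semicomputable \(0\)-sided martingale, and \(W\geq n\) on~\(A_n\).

As \(W\) is bounded on~\(\omega\), only finitely many~\(n\) satisfy both \(d(\omega_{1:n})>f_n\) and \(\zeta(\omega_{1:n})\geq0\).
Exchanging zeros and ones gives the same conclusion for \(\zeta(\omega_{1:n})\leq0\).
Hence \(d(\omega_{1:n})\leq f_n\) for all large~\(n\).
\end{proof}

This bound is \(o(n)\), so it settles both versions of the question of Barmpalias and Liu.

\begin{theorem}\label{thm:dimension}
On every path of effective Hausdorff dimension less than one, some lower semicomputable single-sided martingale is unbounded.
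In particular, all single-sided random paths and all kastergale random paths have dimension one.
\end{theorem}

There is no conflict with the path of dimension \(1/2\) in Ref.~\cite{BFL}.
When a new element enters~\(A_n\), the resulting increase in~\(W_n\) need not be \(0\)-sided, so \(W\) need not be a mixture of computable \(0\)-sided martingales.

\section{A game between Tester and Sceptic}\label{sec:game}
To find kastergale random paths with large deficiency, we study a version of the game in Ref.~\cite{BL1}.
\emph{Tester} names situations one at a time.
\emph{Sceptic} maintains \(k\) supermartingales, and must raise their sum to a level~\(b\) in each situation that is named.
Tester wants to drive the sum of the initial values almost up to~\(b\), while naming few situations.

\subsection{Positions and responses}
Fix \(k,D\in\mathbb{N}\) and \(0<b\leq1\).

\begin{definition}[Position]
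A \emph{position} on \(\sits_{\leq D}\) is a tuple \((V_j,\pi_j)_{j=1}^k\), where each \(\pi_j\) is a partial map from \(\sits_{\leq D-1}\) to \(\{0,1\}\), and each \(V_j\colon\sits_{\leq D}\to[0,1]\) satisfies~\eqref{eq:sided} for~\(\pi_j\) in all \(s\in\sits_{\leq D-1}\).
A position \emph{extends} another if its~\(V_j\) are pointwise at least as large and its~\(\pi_j\) extend those of the other.
\end{definition}

\begin{definition}[Response]
A \emph{list} is a finite, possibly empty, sequence of distinct situations.
A \emph{\(b\)-response} on \(\sits_{\leq D}\) assigns a position \((V^L_j,\pi^L_j)_{j=1}^k\) to every list~\(L\) in \(\sits_{\leq D}\), in such a way that
\begin{enumerate}
\item the position for~\(L\) extends the position for each initial segment of~\(L\);
\item \(\sum_jV^L_j(t)\geq b\) for every \(t\) in~\(L\).
\end{enumerate}
The position for the empty list is called the \emph{initial position}.
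\end{definition}
\noindent Sceptic may therefore put off choosing a side for as long as she likes, but she cannot revoke a choice or lower a value.

\subsection{A single scale}
Consider first the tree of depth two, with \(k=b=1\), and let Tester name \(00\), \(10\), \(11\), \(01\) in this order.
Suppose that Sceptic's answer to the first move does not set \(\pi(\init)=0\).
Then \eqref{eq:sided} forces \(V(\init)\geq1/2\) after that move, and \(V(\init)\geq3/4\) after the third.
If her answer does set \(\pi(\init)=0\), these bounds become \(1/4\) and~\(1\).
So by stopping after one or three moves with equal probability, Tester names half of the situations on average, and forces an average value of at least \(5/8\).

We'll repeat this trick throughout a deep tree, stopping early with a small probability of order~\(h\).
Work that is skipped is only postponed, so Tester and Sceptic's values both fall behind, but Tester falls behind faster.
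Sceptic can interfere by using different supermartingales in different subtrees, but concavity will limit the damage to order~\(h^2\) per step.

The martingales~\(B_j\) in the next proposition stand for capital that Sceptic has been made to commit earlier.
For a martingale~\(B\) on \(\sits_{\leq2n}\), we let \(\Var(B)\coloneqq4^{-n}\sum_{|t|=2n}(B(t)-B(\init))^2\).

\begin{proposition}\label{prop:single:scale}
Consider \(g,n\in\mathbb{N}\) such that \(h\coloneqq\sqrt{g/n}\leq1/2400\).
There is a random list~\(L\) of situations of length~\(2n\) with the following properties.
\begin{enumerate}
\item\label{it:cost} The expected number of situations in~\(L\) is at most \(4^ne^{-\sqrt{gn}/200}\).
\item\label{it:gain} Consider any \(b\)-response on \(\sits_{\leq2n}\), and any martingales \(B_1,\dots,B_k\) on \(\sits_{\leq2n}\) such that \(B_j\leq V_j\) in the initial position.
Let \(\delta\coloneqq\max\{b-\sum_jB_j(\init),0\}\).
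Then
\[
\Ex\sum_{j}\bigl[V^L_j(\init)-B_j(\init)\bigr]+\sum_j\Var(B_j)\geq2^{-30000g}(\delta/k)^4.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct the list.
Call the situations of even length in \(\sits_{\leq2n}\) \emph{nodes}.
The \emph{height} of a node~\(s\) is \(n-|s|/2\), and the nodes of height zero are the \emph{leaves}.
Any other node~\(s\) has the four \emph{children}
\[
s^1\coloneqq s00,\quad s^2\coloneqq s10,\quad s^3\coloneqq s11,\quad s^4\coloneqq s01.
\]
For all such~\(s\) and all \(\ell\in\mathbb{Z}\), let the \(\tau(s,\ell)\) be independent random variables that take the values \(1\), \(3\) and~\(4\) with probabilities \(h\), \(h\) and \(1-2h\).
For \(\ell\geq1\), we define the procedure \emph{round~\(\ell\) at~\(s\)} by recursion on the height.
\begin{itemize}[leftmargin=*]
\item If \(s\) is a leaf, append \(s\) to the list when \(\ell=1\), and do nothing when \(\ell>1\).
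\item If \(s\) is not a leaf, first catch up: when \(\ell>1\), perform round \(\ell-1\) at each \(s^i\) with \(i>\tau(s,\ell-1)\), in increasing order of~\(i\).
Then perform round~\(\ell\) at \(s^1,\dots,s^{\tau(s,\ell)}\), in this order.
\end{itemize}
Starting from the empty list, we perform rounds \(1,2,3,\dots\) at~\(\init\).
In this infinite run, every node performs each of its rounds exactly once, and in increasing order.
We let \(L\) be the list as it stands at the end of round \(N\coloneqq\lceil0.9hn\rceil\) at~\(\init\).
The later part of the run only serves the analysis.

For~\ref{it:cost}, observe that at the end of round~\(\ell\) at~\(s\), the child~\(s^i\) has completed \(\ell\) rounds if \(i\leq\tau(s,\ell)\), and \(\ell-1\) rounds otherwise.
Walk from~\(\init\) to a leaf by choosing children uniformly and independently.
Keep a counter that starts at~\(N\), and lower it by one whenever the walk moves from~\(s\) to a child~\(s^i\) with \(i>\tau(s,\ell)\), where \(\ell\) is the counter's current value.
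The positive part of the counter is then the number of rounds that the current node has completed at the end of round~\(N\) at~\(\init\).
Each step involves a fresh variable \(\tau(s,\ell)\), so the decrements are independent, each with probability \(\frac34h+\frac14h=h\).
The leaf we reach belongs to~\(L\) exactly when there are at most \(N-1<0.9hn\) decrements.
By~\eqref{eq:tails}, this has probability at most \(e^{-hn/200}\), and \(hn=\sqrt{gn}\).

For~\ref{it:gain}, we may assume that \(\delta>0\).
Denote the two terms on the left-hand side by \(u\) and~\(v\).
At every moment of the run, the response assigns a position to the current list.
In that position we let \(U_j\coloneqq V_j-B_j\), which has values in \([0,1]\) and never decreases over time.
Fix \(\theta>0\).
For a node~\(s\) and \(\ell\geq1\), let \(r_j(s,\ell)\) be the value of \(\sqrt{U_j(s)+\theta}\) at the end of round~\(\ell\) at~\(s\), and let \(r_j(s,\ell)\coloneqq0\) for \(\ell\leq0\).
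Our potential is
\[
X(s,\ell)\coloneqq\sum_{j=1}^kr_j(s,\ell),
\]
which is bounded, and non-decreasing in~\(\ell\).
To account for the fluctuations of the~\(B_j\), we let \(\beta_j(s)\coloneqq|B_j(s0)-B_j(s)|=|B_j(s1)-B_j(s)|\) and \(\beta\coloneqq\sum_j\beta_j\), and we define
\[
\eta(t)\coloneqq\sum_j|B_j(t)-B_j(\init)|,
\qquad
\eta(s)\coloneqq\frac14\sum_{i=1}^4\eta(s^i)+\frac{h\beta(s)}{\sqrt\theta}
\]
for leaves~\(t\) and other nodes~\(s\).
Finally, let \(\rho\coloneqq1.1\) and \(\Lambda\coloneqq(1-2h)(1+2h-4800h^2)\).

Lemma~\ref{lem:induction} below, applied at~\(\init\), and the monotonicity of~\(X\) give
\begin{equation}\label{eq:root}
\Ex X(\init,N)+\eta(\init)\geq\delta\Lambda^n\bigl(1-e^{0.08hn}\rho^{-N}\bigr)\geq\frac\delta2e^{-5000g}.
\end{equation}
For the second inequality, note that \(\Lambda\geq1-4804h^2\geq e^{-5000h^2}\), that \(\rho^{-N}\leq e^{-0.085hn}\), and that \(hn=g/h\geq2400\).

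We now bound the left-hand side of~\eqref{eq:root} from above.
By the Cauchy--Schwarz inequality, \(\Ex X(\init,N)\leq k\sqrt\theta+\sqrt{ku}\).
Next, let \(t_0,\dots,t_n\) be the nodes on a uniformly random walk from~\(\init\) to a leaf.
Then \(\eta(\init)\) is the mean of \(\eta(t_n)+h\theta^{-1/2}\sum_{m<n}\beta(t_m)\).
Martingale increments are orthogonal, so the mean of \(\sum_{m<n}\beta_j(t_m)^2\) is at most \(\Var(B_j)\).
Using Cauchy--Schwarz again, we get \(\eta(\init)\leq\sqrt{kv}+h\theta^{-1/2}\sqrt{nkv}\).
So for all \(\theta>0\),
\[
k\sqrt\theta+\sqrt{ku}+\sqrt{kv}+\sqrt{gkv/\theta}\geq\frac\delta2e^{-5000g}.
\]
Letting \(\theta\) tend to zero shows that \(u+v>0\), and there is nothing to prove if \(u+v>1\).
Otherwise we take \(\theta\coloneqq\sqrt{u+v}\), which makes the left-hand side at most \(k(3+\sqrt g)(u+v)^{1/4}\).
Since \(2(3+\sqrt g)\leq e^{3g}\), we find that \(u+v\geq e^{-20012g}(\delta/k)^4\geq2^{-30000g}(\delta/k)^4\).
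\end{proof}

The two lemmas that complete this proof use its notation.
Each round depends on the one before it, so we smooth the potential backwards in~\(\ell\).
Let \(\epsilon\coloneqq1/50\) and \(w_q\coloneqq(1-\epsilon)\epsilon^q\), and for bounded \(f\colon\mathbb{Z}\to\mathbb{R}\) let
\[
\sm f(\ell)\coloneqq\sum_{q=0}^\infty w_qf(\ell-q).
\]
We write \(\sm X(s,\ell)\) for this operator applied to \(X(s,\cdot)\).
Clearly \(\sm f\leq f\) if \(f\) is non-decreasing, and \(\sm f(\ell-1)\leq50\,\sm f(\ell)\) if \(f\) is non-negative.

In both lemmas we consider a node~\(s\), and we \emph{fix arbitrary values for all \(\tau(t,\cdot)\) such that \(t\) does not follow~\(s\)}.
We use \(\Ex\) for the expectation over the remaining variables.
If \(s\) is not a leaf, we use \(\Ex_\ell\) for this expectation conditional on \(\tau(s,\ell)=4\), and let
\[
A(\ell)\coloneqq\Ex_\ell\Bigl[\frac14\sum_{i=1}^4X(s^i,\ell)\Bigr].
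\]

\begin{lemma}\label{lem:local}
Let \(c_0\coloneqq(1-2h)(1+\frac54h-4800h^2)\) and \(c_1\coloneqq(1-2h)\frac34h\).
If \(s\) is not a leaf, then for all \(\ell\in\mathbb{Z}\),
\[
\Ex\,\sm X(s,\ell)\geq c_0\,\sm A(\ell)+c_1\,\sm A(\ell-1)-h\beta(s)/\sqrt\theta.
\]
\end{lemma}

\begin{proof}
Fix \(j\) and \(\ell\geq1\), and for the moment also fix all variables other than \(\tau(s,\ell)\).
Let \(z_1\), \(z_3\) and \(z_4\) be the values of \(r_j(s,\ell)\) in the runs with \(\tau(s,\ell)=1\), \(3\) and~\(4\).
In the last of these runs, let \(\xi_i\coloneqq r_j(s^i,\ell)\) and \(\xi'_i\coloneqq r_j(s^i,\ell-1)\), and call the end of round~\(\ell\) at~\(s^i\) \emph{moment~\(i\)}.

For \(i\in\{1,3,4\}\), the run with \(\tau(s,\ell)=i\) agrees with this run up to moment~\(i\), and ends round~\(\ell\) at~\(s\) there.
So \(z_i\) is the value of \(\sqrt{U_j(s)+\theta}\) at moment~\(i\).
At that moment all four children have completed round \(\ell-1\).
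Therefore \(\sqrt{U_j(s^{m})+\theta}\) is then at least \(\xi_{m}\) for \(m\leq i\), and at least \(\xi'_{m}\) for \(m>i\).

In any position, \(U_j(s)\geq\frac14\sum_iU_j(s^i)\).
Together with the concavity of the square root, this gives
\begin{equation}\label{eq:fair:bounds}
z_4\geq\Bigl(\frac14\sum_i\xi_i^2\Bigr)^{1/2},\quad
z_1\geq\frac{\xi_1+\xi'_2+\xi'_3+\xi'_4}{4},\quad
z_3\geq\frac{\xi_1+\xi_2+\xi_3+\xi'_4}{4}.
\end{equation}
In a position where \(\pi_j(s)\) is undefined or differs from~\(x\), condition~\eqref{eq:sided} also gives \(V_j(s)\geq V_j(sx)\).
Then \(U_j(s)+\beta_j(s)\geq\frac12[U_j(sx0)+U_j(sx1)]\), and hence
\begin{equation}\label{eq:forced}
\sqrt{U_j(s)+\theta}\geq\frac{\sqrt{U_j(sx0)+\theta}+\sqrt{U_j(sx1)+\theta}}{2}-\frac{\beta_j(s)}{\sqrt\theta}.
\end{equation}

There are now two cases.
If \(\pi_j(s)=0\) at moment~\(1\), then this is still so at moment~\(3\), and \eqref{eq:forced} with \(x=1\) gives \(z_3\geq\frac12(\xi_2+\xi_3)-\beta_j(s)/\sqrt\theta\).
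If not, then \eqref{eq:forced} with \(x=0\) applies at moment~\(1\), and gives \(z_1\geq\frac12(\xi_1+\xi'_4)-\beta_j(s)/\sqrt\theta\).
Taking the other bound from~\eqref{eq:fair:bounds}, we find in both cases that
\begin{equation}\label{eq:five:eighths}
z_1+z_3\geq\frac54\min_i\xi_i+\frac34\min_i\xi'_i-\frac{\beta_j(s)}{\sqrt\theta}.
\end{equation}

We next improve the bound on~\(z_4\).
Let \(\mu_j(\ell)\) be the mean of the four numbers \(r_j(s^i,\ell)\), and let \(\sigma_j(\ell)\geq0\) be their mean minus their minimum.
Dropping the indices, their quadratic mean~\(Q\) satisfies \(Q^2-\mu^2\geq\sigma^2/4\) and \(Q\leq2\mu\).
For \(\mu>0\), it follows that
\begin{equation}\label{eq:concavity}
Q\geq\mu+\frac{\sigma^2}{12\mu}\geq\mu+40h\sigma-4800h^2\mu,
\end{equation}
by the inequality between arithmetic and geometric means.
The outer inequality is trivial for \(\mu=0\).

Now average \((1-2h)z_4+h(z_1+z_3)\) over the variables that we fixed at the start of this proof, which gives \(\Ex r_j(s,\ell)\).
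The average of \(\min_i\xi_i\) is \(\Ex_\ell[\mu_j(\ell)-\sigma_j(\ell)]\geq0\).
The \(\xi'_i\) are determined before \(\tau(s,\ell)\) is consulted, so the average of \(\min_i\xi'_i\) is \(\Ex[\mu_j(\ell-1)-\sigma_j(\ell-1)]\).
By non-negativity, this is at least \((1-2h)\Ex_{\ell-1}[\mu_j(\ell-1)-\sigma_j(\ell-1)]\).

Let \(G(\ell)\coloneqq\sum_j\Ex_\ell\sigma_j(\ell)\geq0\), and note that \(A(\ell)=\sum_j\Ex_\ell\mu_j(\ell)\).
Summing over~\(j\) and using \eqref{eq:fair:bounds}, \eqref{eq:five:eighths} and~\eqref{eq:concavity}, we obtain
\begin{multline*}
\Ex X(s,\ell)\geq c_0A(\ell)+c_1A(\ell-1)-h\beta(s)/\sqrt\theta\\
+(1-2h)h\Bigl[\Bigl(40-\frac54\Bigr)G(\ell)-\frac34G(\ell-1)\Bigr].
\end{multline*}
This also holds for \(\ell\leq0\), where \(X\), \(A\) and \(G\) vanish.
We may therefore apply~\(\sm\) to both sides.
The last term then becomes non-negative, because \(\frac34\cdot50\leq40-\frac54\).
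\end{proof}

\begin{lemma}\label{lem:induction}
Let \(y_m(\ell)\coloneqq\delta\Lambda^m(1-e^{0.08hm}\rho^{-\ell})\).
If \(s\) has height~\(m\), then \(\Ex\,\sm X(s,\ell)\geq y_m(\ell)-\eta(s)\) for all \(\ell\in\mathbb{Z}\).
\end{lemma}

\begin{proof}
We use induction on the height.
Let \(s\) be a leaf.
For \(\ell\leq0\), the claim holds because \(y_0(\ell)\leq0\).
From the end of its first round onwards, \(s\) is on the list, so \(X(s,\ell)\geq b-\sum_jB_j(s)\geq\delta-\eta(s)\) for \(\ell\geq1\); here we use that \(\sqrt{U_j+\theta}\geq U_j\).
Hence \(\sm X(s,\ell)\geq(1-\epsilon^\ell)(\delta-\eta(s))\geq y_0(\ell)-\eta(s)\) for \(\ell\geq1\).

Now let \(s\) have height \(m+1\), and write \(\bar\eta\coloneqq\frac14\sum_i\eta(s^i)\).
The induction hypothesis does not apply to \(\sm A\) directly, because the terms \(A(\ell-q)\) are conditional on different events.
So we first condition on the entire sequence \(\tau(s,\cdot)\), and let
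\[
F(\ell)\coloneqq\Ex\Bigl[\frac14\sum_iX(s^i,\ell)\Bigm\vert\tau(s,\cdot)\Bigr].
\]
Then \(A(\ell)=\Ex_\ell F(\ell)\).
Whatever the values of \(\tau(s,\cdot)\), the map \(F\) is non-decreasing, and the induction hypothesis for the four children gives \(\sm F\geq y_m-\bar\eta\).

Fix \(\ell\), and call an integer \(q\geq0\) \emph{full} if \(\tau(s,\ell-q)=4\).
For any \(q\geq0\), let \(\kappa(q)\) be the least \(\kappa\in\{0,\dots,q\}\) such that all \(q'\) with \(\kappa\leq q'<q\) are full.
Consider a maximal interval~\(J\) of full integers, with least element~\(\kappa\), so \(\kappa(q)=\kappa\) for all \(q\in J\).
The \(w\)-weighted mean of \(F(\ell-q)\) over all \(q\geq\kappa\) equals \(\sm F(\ell-\kappa)\).
The weighted mean over~\(J\) alone is at least as large, since \(F(\ell-q)\) is non-increasing in~\(q\).
Summing over all such intervals gives
\[
\sum_{q\text{ full}}w_qF(\ell-q)\geq\sum_{q\text{ full}}w_q\bigl[y_m(\ell-\kappa(q))-\bar\eta\bigr].
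\]
Both series are dominated by a fixed convergent one, because \(\kappa(q)\leq q\) and \(\epsilon\rho<1\).
The event that \(q\) is full has probability \(1-2h\) and is independent of \(\kappa(q)\).
Taking expectations and dividing by \(1-2h\) therefore leads to
\[
\sm A(\ell)\geq\sum_{q=0}^\infty w_q\,\Ex\,y_m(\ell-\kappa(q))-\bar\eta.
\]
The probability that \(\kappa(q)\neq0\) is at most \(2hq\), so
\begin{align*}
\sum_qw_q\,\Ex\rho^{\kappa(q)}
&\leq1+2h\sum_qw_qq(\rho^q-1)\\
&=1+2h(1-\epsilon)\Bigl[\frac{\epsilon\rho}{(1-\epsilon\rho)^2}-\frac{\epsilon}{(1-\epsilon)^2}\Bigr]
\leq1+0.005h.
\end{align*}
We conclude that, for all \(\ell\in\mathbb{Z}\),
\[
\sm A(\ell)\geq\delta\Lambda^m\bigl[1-(1+0.005h)e^{0.08hm}\rho^{-\ell}\bigr]-\bar\eta.
\]

We substitute this into Lemma~\ref{lem:local}.
The coefficients \(c_0\) and~\(c_1\) are positive, and \(c_0+c_1=\Lambda\leq1\).
Since \(4800h^2\leq2h\), we have \(c_1\leq\frac34h\Lambda\), and so \(c_0+c_1\rho\leq\Lambda(1+0.075h)\).
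As \((1+0.075h)(1+0.005h)\leq e^{0.08h}\), we arrive at
\[
\Ex\,\sm X(s,\ell)\geq y_{m+1}(\ell)-\bar\eta-h\beta(s)/\sqrt\theta=y_{m+1}(\ell)-\eta(s).\qedhere
\]
\end{proof}

\subsection{Many scales}
The progress guaranteed by Proposition~\ref{prop:single:scale} is exponentially small in~\(g\), so we collect it on exponentially many scales.
If the scales grow geometrically, the total depth is doubly exponential in~\(g\).
This is where the iterated logarithm comes from.

For \(g\in\mathbb{N}\), let \(R\coloneqq2^{30001g}\) and \(D_0\coloneqq0\), and for \(i=1,\dots,R\) let
\begin{equation}\label{eq:scales}
n_i\coloneqq2^{R+i},\quad
D_i\coloneqq2(n_1+\dots+n_i)\leq4n_i,\quad
\gamma_i\coloneqq\lfloor\sqrt{gn_i}/200\rfloor.
\end{equation}
We call a list \emph{\(g\)-sparse} if all its situations have a length in \(\{D_1,\dots,D_R\}\), and if for each~\(i\) at most \(2^{D_i-\gamma_i}\) of them have length~\(D_i\).

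\begin{proposition}\label{prop:many:scales}
Consider \(k\in\mathbb{N}\) and \(0<a<b\leq1\).
If \(g\) is large enough, then for every \(b\)-response on \(\sits_{\leq D_R}\) there is a \(g\)-sparse list~\(L\) such that \(\sum_jV^L_j(\init)>a\).
\end{proposition}

\begin{proof}
We build a random list~\(L\) in phases \(i=R,R-1,\dots,1\), so the deepest scale comes first.
In phase~\(i\), we go through the situations~\(s\) of length \(D_{i-1}\) in lexicographic order.
For each of them, we take an independent copy of the list in Proposition~\ref{prop:single:scale} for \(g\) and~\(n_i\), put \(s\) in front of all its entries, and append the result.
The condition \(\sqrt{g/n_i}\leq1/2400\) clearly holds.

The expected number of listed situations of length~\(D_i\) is at most \(2^{D_i}e^{-\gamma_i}\).
By Markov's inequality, \(L\) fails to be \(g\)-sparse with probability at most \(R(2/e)^{\gamma_1}\), which tends to zero as \(g\to\infty\).

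Fix a \(b\)-response.
Let \(V^{(i)}_j\) be its values at the end of phase~\(i\), and \(V^{(R+1)}_j\) those in the initial position.
Let \(Y\coloneqq\sum_jV^{(1)}_j(\init)\) and \(\Delta\coloneqq\max\{b-\Ex Y,0\}\).
The function \(f(x)\coloneqq3x-x^2\) maps \([0,1]\) to \([0,2]\) and has slope at least~\(1\) there.
We measure progress by
\[
\Phi_i\coloneqq\Ex\Bigl[2^{-D_{i-1}}\sum_{|s|=D_{i-1}}\sum_jf\bigl(V_j^{(i)}(s)\bigr)\Bigr]\in[0,2k]
\quad\text{for }i=1,\dots,R+1.
\]

Consider \(i\leq R\) and \(|s|=D_{i-1}\).
Let \(B_{s,j}\) be the martingale on \(\sits_{\leq2n_i}\) with final values \(B_{s,j}(t)\coloneqq V_j^{(i+1)}(st)\) for \(|t|=2n_i\), and let \(\delta_s\coloneqq\max\{b-\sum_jB_{s,j}(\init),0\}\).
By~\eqref{eq:sided}, \(B_{s,j}(t)\leq V_j^{(i+1)}(st)\) for all \(t\in\sits_{\leq2n_i}\).
Therefore
\begin{align*}
f\bigl(V^{(i)}_j(s)\bigr)
&\geq f(B_{s,j}(\init))+\bigl[V_j^{(i)}(s)-B_{s,j}(\init)\bigr]\\
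&=4^{-n_i}\sum_{|t|=2n_i}f\bigl(V_j^{(i+1)}(st)\bigr)+\Var(B_{s,j})+\bigl[V_j^{(i)}(s)-B_{s,j}(\init)\bigr].
\end{align*}
Condition on everything that is listed before it is the turn of~\(s\).
This fixes the~\(B_{s,j}\).
Restricting the later positions to the situations \(st\) with \(|t|\leq2n_i\) defines a \(b\)-response on \(\sits_{\leq2n_i}\) whose initial position dominates the~\(B_{s,j}\).
So Proposition~\ref{prop:single:scale}\ref{it:gain} applies, and the rest of phase~\(i\) can only increase the \(V_j(s)\).
Summing over~\(j\), averaging over~\(s\) and taking expectations, we get
\[
\Phi_i\geq\Phi_{i+1}+2^{-30000g}k^{-4}\,\Ex\Bigl[2^{-D_{i-1}}\sum_{|s|=D_{i-1}}\delta_s^4\Bigr].
\]
The average of \(\sum_jB_{s,j}(\init)\) over~\(s\) is at most \(\sum_jV_j^{(i+1)}(\init)\leq Y\).
By Jensen's inequality, the last expectation is therefore at least~\(\Delta^4\).
Adding up the \(R\) phases gives \(2k\geq2^g(\Delta/k)^4\), and hence
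\[
\Ex Y\geq b-(2k^52^{-g})^{1/4}.
\]
If no \(g\)-sparse list had the required property, then we would also have \(\Ex Y\leq a+kR(2/e)^{\gamma_1}\).
Neither bound depends on the response, and for large~\(g\) they contradict each other.
\end{proof}

\section{A law of the iterated logarithm for the deficiency}\label{sec:lil}

\subsection{Single-sided randomness limits the deficiency}
The upper bound is the shorter half.
A fair supermartingale can at most double in a single step, so its \(\alpha\)-th power grows by at most a factor~\(2^\alpha\).
A standing bet on~\(0\), of size proportional to~\(\alpha\), cancels this growth whenever the outcome is~\(1\), at a cost of order~\(\alpha^2\) per step.

\begin{proposition}\label{prop:upper}
If the path~\(\omega\) is {\ML} random for~\(\varphi_0\), then
\[
\limsup_{n\to\infty}\frac{d(\omega_{1:n})+\zeta(\omega_{1:n})}{\sqrt{2n\ln\ln n}}\leq1.
\]
If it is {\ML} random for~\(\varphi_1\), the same holds with \(-\zeta\) in place of~\(\zeta\).
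\end{proposition}

\begin{proof}
We treat~\(\varphi_0\), as the argument for~\(\varphi_1\) is symmetric.
The map \(M(s)\coloneqq\sum_{t\sqsupseteq s}2^{|s|-K(t)}\) is a lower semicomputable fair supermartingale, with \(M(\init)\leq1\) and \(M\geq2^d\).
For rational \(0<\alpha<1\) and \(\lambda\coloneqq\alpha\ln2\), let
\[
T_\alpha(s)\coloneqq M(s)^\alpha\,2^{\alpha\zeta(s)}\exp\Bigl(-\frac{\lambda^2|s|}{2(1-\alpha)}\Bigr).
\]
This is lower semicomputable uniformly in~\(\alpha\), and \(T_\alpha(\init)\leq1\).
Since \(M(s1)\leq2M(s)\) and \(\zeta(s1)=\zeta(s)-1\), we have \(T_\alpha(s1)\leq T_\alpha(s)\).
H\"older's inequality and \(\cosh x\leq e^{x^2/2}\) give
\begin{align*}
\frac{M(s0)^\alpha2^\alpha+M(s1)^\alpha2^{-\alpha}}{2}
&\leq M(s)^\alpha\Bigl(\cosh\frac{\lambda}{1-\alpha}\Bigr)^{1-\alpha}\\
&\leq M(s)^\alpha\exp\Bigl(\frac{\lambda^2}{2(1-\alpha)}\Bigr),
\end{align*}
so \(T_\alpha\) is also a fair supermartingale.
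By~\eqref{eq:sided}, it is a supermartingale for~\(\varphi_0\).

Fix a rational \(q>1\), and let \(\alpha_i\coloneqq q^{-i}\) and \(\lambda_i\coloneqq\alpha_i\ln2\) for \(i\in\mathbb{N}\).
Then \(\sum_ii^{-q}T_{\alpha_i}\) is a lower semicomputable supermartingale for~\(\varphi_0\), so it is bounded on~\(\omega\) by some \(C\geq1\).
Taking the logarithm of a single term, we find for all \(i\) and~\(n\) that
\[
d(\omega_{1:n})+\zeta(\omega_{1:n})\leq\frac{\ln C+q\ln i}{\lambda_i}+\frac{n\lambda_i}{2(1-\alpha_i)}.
\]
For large~\(n\), choose \(i\) such that \(\lambda_i\leq\sqrt{2\ln\ln n/n}<q\lambda_i\).
Then \(\alpha_i\to0\) and \(\ln i\leq\ln\ln n+O(1)\), so the right-hand side is at most \(\bigl(\frac12(q^2+1)+o(1)\bigr)\sqrt{2n\ln\ln n}\).
It remains to let \(q\) decrease to~\(1\).
\end{proof}

\subsection{Kastergale randomness allows a deficiency of the same order}
For the other half, we let kastergales take the part of Sceptic in Section~\ref{sec:game}.
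Throughout, \(c\coloneqq10^{-6}\); we have not tried to optimise this constant.

\begin{proposition}\label{prop:lower}
There is a kastergale random path~\(\omega\) such that \(d(\omega_{1:n})\geq c\sqrt{2n\ln\ln n}\) for infinitely many~\(n\).
\end{proposition}

\begin{proof}
Let \(M_1,M_2,\dots\) be an enumeration, not necessarily effective, of all kastergales, and let \(\pi_1,\pi_2,\dots\) be partial recursive maps such that \(M_j\) is \(\pi_j\)-sided.
We construct situations \(\init=s_0\sqsubseteq s_1\sqsubseteq\cdots\) and rationals \(C_j>0\) such that the processes \(T_j\coloneqq M_j^{C_j}\) satisfy \(\sum_{j\leq k}T_j(s_k)<1\) for all~\(k\).
By Propositions~\ref{prop:dictionary} and~\ref{prop:stopping}, each \(T_j\) is a lower semicomputable supermartingale for~\(\varphi_{\pi_j}\) with values in \([0,1]\).

Suppose that \(s_{k-1}\) and \(C_1,\dots,C_{k-1}\) have been chosen.
Since \(M_k^C(s_{k-1})\to0\) as \(C\to\infty\), we can choose \(C_k\) such that \(\sum_{j\leq k}T_j(s_{k-1})<1\).
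Lemma~\ref{lem:extension} below then provides a strictly longer \(s_k\sqsupseteq s_{k-1}\) with \(\sum_{j\leq k}T_j(s_k)<1\) and \(d(s_k)\geq c\sqrt{2|s_k|\ln\ln|s_k|}\).

Let \(\omega\) be the path through all the~\(s_k\).
For \(k\geq j\) we have \(T_j(s_k)<1\), so \(M_j\leq C_j\) on all initial segments of~\(s_k\).
Every kastergale is therefore bounded on~\(\omega\).
\end{proof}

The remaining lemma replaces the random lists of Section~\ref{sec:game} by a recursive strategy.
As is customary in game arguments about complexity \cite{MMSV}, it relies on the fact that a finite game can be solved by exhaustive search.

\begin{lemma}\label{lem:extension}
For \(j=1,\dots,k\), let \(\pi_j\) be partial recursive, and let \(T_j\) be a lower semicomputable supermartingale for~\(\varphi_{\pi_j}\) with values in \([0,1]\).
If \(\sum_jT_j(s)<1\), then there are arbitrarily long \(s'\sqsupseteq s\) such that \(\sum_jT_j(s')<1\) and \(d(s')\geq c\sqrt{2|s'|\ln\ln|s'|}\).
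\end{lemma}

\begin{proof}
Fix rationals \(a\) and~\(b\) with \(\sum_jT_j(s)<a<b<1\), and \(p\in\mathbb{N}\) with \(k/p\leq1-b\).
Let \(g\) be large, use the notation in~\eqref{eq:scales}, and write \(D\coloneqq D_R\).
The \emph{grid at} \(t\in\sits_{\leq D}\) consists of the non-negative integer multiples of \(2^{|t|-D}/p\).
A \emph{grid position} is a position on \(\sits_{\leq D}\) in which each \(V_j(t)\) lies on the grid at~\(t\).

As a first step, we consider the following finite game.
It starts from the position where all values are zero and all sides are undefined.
Tester moves by adding a situation~\(t\) to the list, which must remain \(g\)-sparse.
Sceptic answers with a grid position that extends the previous one and satisfies \(\sum_jV_j(t)\geq b\) and \(\sum_jV_j(\init)\leq a\).
A player who cannot move loses.

A winning strategy for Sceptic would assign a position to every \(g\)-sparse list.
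We could complete it to a \(b\)-response: to any other list we assign the values \(V_j\equiv1\), together with the sides for its longest \(g\)-sparse initial segment.
For large~\(g\), this contradicts Proposition~\ref{prop:many:scales}.
Since the game is finite, Tester has a winning strategy, and we can compute one from~\(g\).

As a second step, we let the~\(T_j\) play against this strategy.
Let \(T_{j,m}\) be recursive rational approximations that increase to~\(T_j\), and let \(\pi_{j,m}\) be the part of~\(\pi_j\) that is computed within \(m\) steps.
Let \(V_{j,m}(t)\) be the largest point of the grid at~\(t\) that is strictly below \(T_{j,m}(st)\), or \(0\) if there is none.
Together with the sides \(t\mapsto\pi_{j,m}(st)\), these values form the \emph{candidate at stage~\(m\)}.
We can decide whether a candidate is a position, and later candidates have values that are at least as large and sides that extend the earlier ones.

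From some stage on, the candidate no longer changes.
Its sides are then \(t\mapsto\pi_j(st)\), and its value \(V^*_j(t)\) is the largest grid point strictly below \(T_j(st)\), or \(0\) if there is none.
This final candidate is a position.
Indeed, each lower bound that \eqref{eq:sided} imposes on \(V_j^*(t)\) is one of the values \(V_j^*(tx)\) or their average, so it lies on the grid at~\(t\).
Because \(T_j\) satisfies~\eqref{eq:sided} in~\(st\), this bound is either zero or strictly below \(T_j(st)\).
In both cases it is at most \(V_j^*(t)\).

When Tester names~\(t\), we let Sceptic search for a stage, later than any she has used before, whose candidate is a position with \(\sum_jV_{j,m}(t)\geq b\).
Any such candidate is a legal answer, since \(\sum_jV_{j,m}(\init)\leq\sum_jT_j(s)<a\).
If \(\sum_jT_j(st)\geq1\), then \(\sum_jV^*_j(t)\geq1-k/p\geq b\), so her search succeeds.
But Tester's strategy is winning, so it eventually names some~\(t\) for which the search goes on forever.
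For \(s'\coloneqq st\), we must then have \(\sum_jT_j(s')<1\).

As a third step, we estimate the deficiency of~\(s'\).
Let \(i\) be such that \(|t|=D_i\).
The play above can be simulated effectively from~\(g\), by an algorithm that depends only on \(s\), \(k\), \(a\), \(b\), \(p\) and programs for the \(T_j\) and~\(\pi_j\).
So we can describe \(s'\) by self-delimiting codes for \(g\) and~\(i\), followed by the rank of~\(t\) among the named situations of length~\(D_i\), in order of appearance, written with exactly \(D_i-\gamma_i\) bits.
Since \(i\leq2^{30001g}\), this gives \(K(s')\leq D_i-\gamma_i+O(g)\).
As \(n_i\geq2^R\), we find for large~\(g\) that
\[
d(s')\geq\gamma_i-O(g)\geq\sqrt{gn_i}/400.
\]
For large~\(g\) we also have \(2^R\leq|s'|\leq5n_i\leq2^{2R+3}\), and hence \(\ln\ln|s'|\leq\ln(2R+3)\leq25000g\).
So \(\sqrt{2|s'|\ln\ln|s'|}\leq500\sqrt{gn_i}\), which proves the required inequality.
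Finally, \(|s'|\to\infty\) as \(g\to\infty\).
\end{proof}

Propositions~\ref{prop:dictionary}, \ref{prop:upper} and~\ref{prop:lower} together yield our main result.

\begin{theorem}\label{thm:lil}
Every single-sided random path~\(\omega\), and so every kastergale random one, satisfies
\[
\limsup_{n\to\infty}\frac{n-K(\omega_{1:n})+|\zeta(\omega_{1:n})|}{\sqrt{2n\ln\ln n}}\leq1.
\]
On the other hand, some kastergale random path~\(\omega\), and so some single-sided random one, satisfies
\[
\limsup_{n\to\infty}\frac{n-K(\omega_{1:n})}{\sqrt{2n\ln\ln n}}\geq10^{-6}.
\]
\end{theorem}

\section{Conclusion and future work}\label{sec:conclusion}
Lower semicomputable one-sided bets detect every path of dimension less than one.
The largest deficiency that can escape them is of order \(\sqrt{n\ln\ln n}\), and this order is the same whether the side is constant or chosen by a partial recursive rule.
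The threshold \(1/2\) in Ref.~\cite{BFL} is therefore due to the requirement that every instalment of a bet should be one-sided, and it disappears when only the total has to be.

What does this tell us about interval forecasts?
The forecasts \([0,1/2]\) and \([1/2,1]\) have only the fair coin in common.
Theorem~\ref{thm:lil} measures how far a path that is {\ML} random for both can be from {\ML} randomness for that coin.
It also shows that the deficiency and the imbalance of such a path have to share a single allowance, namely the one that the classical law of the iterated logarithm grants to the imbalance alone.

Some finer questions remain.
We have not found the best constant in Theorem~\ref{thm:lil}, and we don't know whether it is the same for the two randomness notions.
For single-sided martingales, as opposed to supermartingales, Propositions~\ref{prop:martingales} and~\ref{prop:lower} determine the largest deficiency only up to logarithmic factors.
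It would also be interesting to know how fast the deficiency of a single-sided random path can grow along all of its initial segments, rather than along infinitely many of them.

\begin{thebibliography}{99}
\bibitem{BFL} G.~Barmpalias, N.~Fang and A.~Lewis-Pye.
Monotonous betting strategies in warped casinos.
\emph{Information and Computation} 271 (2020). arXiv:1807.04635.
\bibitem{BL2} G.~Barmpalias and L.~Liu.
Aspects of Muchnik's paradox in restricted betting. arXiv:2201.07007.
\bibitem{BL1} G.~Barmpalias and L.~Liu.
Irreducibility of enumerable betting strategies. arXiv:2112.14416.
\bibitem{CB} G.~de Cooman and J.~De Bock.
Randomness is inherently imprecise.
\emph{International Journal of Approximate Reasoning} 141 (2022), 28--68.
\bibitem{CPB} G.~de Cooman, F.~Persiau and J.~De Bock.
Randomness and imprecision: from supermartingales to randomness tests. arXiv preprint, 2023.
\bibitem{DH} R.~G.~Downey and D.~R.~Hirschfeldt.
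\emph{Algorithmic Randomness and Complexity}. Springer, 2010.
\bibitem{GMSW} N.~Greenberg, J.~S.~Miller, A.~Shen and L.~B.~Westrick.
Dimension 1 sequences are close to randoms.
\emph{Theoretical Computer Science} 705 (2018), 99--112.
\bibitem{LM} C.~Liu and B.~Meng.
Separating Kolmogorov--Loveland randomness from {\ML} randomness. arXiv:2611.31004.
\bibitem{Mayordomo} E.~Mayordomo.
A Kolmogorov complexity characterization of constructive Hausdorff dimension.
\emph{Information Processing Letters} 84 (2002), 1--3.
\bibitem{MU} M.~Mitzenmacher and E.~Upfal.
\emph{Probability and Computing}, 2nd edition. Cambridge University Press, 2017.
\bibitem{Muchnik} An.~A.~Muchnik.
Algorithmic randomness and splitting of supermartingales.
\emph{Problems of Information Transmission} 45 (2009), 54--64.
\bibitem{MMSV} An.~A.~Muchnik, I.~Mezhirov, A.~Shen and N.~Vereshchagin.
Game interpretation of Kolmogorov complexity. arXiv:1003.4712.
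\bibitem{Robbins} H.~Robbins.
Statistical methods related to the law of the iterated logarithm.
\emph{Annals of Mathematical Statistics} 41 (1970), 1397--1409.
\end{thebibliography}

\appendix
\section{Proofs of the results in Section~\ref{sec:sided}}

\begin{proof}[Proof of Proposition~\ref{prop:dictionary}]
Let \(M\) be a \(\pi\)-sided fair supermartingale.
Unless \(\pi(s)=x\), the value \(M(sx)\) is the minimum of \(M(s0)\) and \(M(s1)\).
It is then at most their average, and so at most \(M(s)\).
This is condition~\eqref{eq:sided}.
In particular, a path that is {\ML} random for both \(\varphi_0\) and~\(\varphi_1\) is single-sided random.

Conversely, let \(M\) be a lower semicomputable supermartingale for~\(\varphi_0\).
Define \(M'(\init)\coloneqq M(\init)\), \(M'(s1)\coloneqq M(s1)\) and \(M'(s0)\coloneqq\max\{M(s0),M(s1)\}\).
Then \(M'\) is lower semicomputable, \(M'\geq M\) and \(M'(s0)\geq M'(s1)\).
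By~\eqref{eq:sided},
\[
\frac{M'(s0)+M'(s1)}{2}=\max\Bigl\{\frac{M(s0)+M(s1)}{2},M(s1)\Bigr\}\leq M(s)\leq M'(s).
\]
So \(M'\) is a \(0\)-sided fair supermartingale, and \(M\) is bounded on every single-sided random path.
The same argument works for~\(\varphi_1\), with zeros and ones exchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stopping}]
Let \(H\) be the recursively enumerable set of all~\(s\) such that \(M(t)>C\) for some \(t\sqsubseteq s\).
Then \(M^C\) is the maximum of the indicator of~\(H\) and \(\min\{M/C,1\}\), so it is lower semicomputable and has values in \([0,1]\).
If \(s\in H\), then \(M^C\) equals~\(1\) in \(s\), \(s0\) and~\(s1\).
If \(s\notin H\), then \(M^C(s)=M(s)/C\) and \(M^C(sx)\leq M(sx)/C\) for both outcomes~\(x\).
Inequality~\eqref{eq:supermartingale} follows in either case.
\end{proof}

\end{document}
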